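\documentclass[a4paper,onecolumn,nofootinbib,showkeys,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Gain Thresholds for Projective Synchronization of the Periodically Switched Unified Chaotic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective synchronization (PS) by scalar state feedback is studied in the unified chaotic system whose parameter is switched as $\sin^2\omega t$. Boundedness of the drive is not assumed. For every $\omega>0$, any gain above $17/6$ imposes any desired ratio factor for almost every initial state. For $\omega\le21$ the system is ultimately bounded, and PS holds for all initial states if and only if the gain exceeds a Floquet exponent that lies between $17.3$ and $19.6$. For large $\omega$ some orbits escape to infinity, and no gain gives PS for all initial states. Without control, PS can fail, but it occurs with decay rate exactly $9$ whenever the drive has a finite positive mean power. Error bounds under channel noise and parameter mismatch are also proved.
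\end{abstract}

\keywords{unified chaotic system, projective synchronization, gain threshold, separatrix crossing, parameter mismatch}
\maketitle

\section{Introduction}

Many forms of chaotic synchronization have been identified in the wake of Pecora and Carroll \cite{PC}. In \emph{projective synchronization} (PS), described for partially linear systems by Mainieri and Rehacek \cite{MR}, the response approaches a constant multiple of the drive. Gonz\'alez-Miranda \cite{GM} had reported a related amplification effect.

Li and Xu \cite{LX} proposed a negative trace of the linear subsystem as a criterion for PS, and Xu \cite{Xu} used feedback to select the ratio factor. For identical synchronization of generalized Lorenz systems, Wu et al.\ \cite{WCC} derived sufficient conditions on the gain. Ashwin et al.\ \cite{ABS} explained how atypical invariant measures govern the stability of synchronized motion.

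L\"u et al.\ \cite{LCCC} joined the Lorenz and Chen systems in one family, and Lu and Wu \cite{LW} let its parameter vary periodically. For this modified (MLCL) system even boundedness is a difficulty. Ellipsoidal bounds are known for constant parameters near the Lorenz end \cite{LLWC}, and the autonomous Chen system is treated in \cite{QC,BC}; see also \cite{LK}. We know of no boundedness proof for the switched system. Its identical synchronization was examined numerically in \cite{SFM}.

The closest work is that of Liang et al.\ \cite{source}. They showed that the cross product of drive and response decays in the MLCL system, inferred that PS occurs, and explored feedback, noise and mismatch by simulation. The inference needs a lower bound on the drive amplitude, and we shall see that it is false for some orbits.

Our main result, Theorem~\ref{th:main}, says which gains $k$ produce PS when scalar feedback acts on the response. For almost every initial state, $k>17/6$ is enough at every switching frequency $\omega$. For all initial states, we find the exact threshold when $\omega\le21$, and we prove that no finite gain suffices when $\omega$ is large. To our knowledge these statements are new. Section II analyzes the drive and uncontrolled PS. Section III treats control, and Section IV treats noise and mismatch. Section V lists what remains open.

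\section{Projective synchronization in the switched chaotic system}

\subsection{The MLCL system}

Let $\omega>0$, $a=\sin^2\omega t$ and $P=\pi/\omega$. The drive $X=(x,y,z)$ obeys
\begin{equation}\label{drive}
\dot x=\sigma(y-x),\qquad \dot y=(\rho-z)x+cy,\qquad \dot z=xy-bz,
\end{equation}
\[
\sigma=25a+10,\qquad \rho=28-35a,\qquad c=29a-1,\qquad b=(8+a)/3 .
\]
We write $\delta=\sigma-c=11-4a$ and $m=b+c=(88a+5)/3$. The time means of $\delta$ and $b$ are $9$ and $17/6$. With $\bu=(x,y)^T$ and $r=|\bu|$,
\[
\dot\bu=M\bu,\qquad M=\begin{pmatrix}-\sigma&\sigma\\ \rho-z&c\end{pmatrix},\qquad \operatorname{tr}M=-\delta .
\]
The axis $r=0$ is invariant. Below, $C$ and $\kappa$ are positive constants that may depend on $\omega$, and $\asymp$ means equality up to bounded positive factors.

Put $\zeta=z-\rho$, $f=b\rho+\dot\rho$ and $R=(y^2+\zeta^2)^{1/2}$. Then
\begin{equation}\label{Req}
R\dot R=cy^2-b\zeta^2-f\zeta .
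\end{equation}
Hence $\tilde R=R+1+\max|f|$ satisfies $-3\tilde R\le d\tilde R/dt\le28\tilde R$. The function $Q=x^2/2-\sigma\zeta$ satisfies $\dot Q=-2\sigma Q+O(\tilde R)$, so solutions exist for all real $t$. Moreover $q=|Q|/\tilde R$ obeys $\dot q\le-17q+C$. For $t\ge0$ this gives
\begin{equation}\label{apriori}
x^2\le C\,(1+q(0)e^{-17t})\,\tilde R,\qquad |X(t)|=O(e^{28t}),
\end{equation}
uniformly on bounded sets of initial states.

Next consider the linearization at the origin. Its slope $\eta=y/x$ obeys $\dot\eta=\rho+(c+\sigma)\eta-\sigma\eta^2$. The right side is affine in $a$. Checking $a=0,1$ shows that it is positive at $\eta=5/3$ and negative at $\eta=11/5$. So there is a periodic solution between these values, and the mean of $\dot x/x=\sigma(\eta-1)$ along it is a Floquet exponent $\lambda=\lambda(\omega)$. We have
\[
\sigma(\eta-1)+\tfrac12\dot\eta=c+\tfrac12\rho+\tfrac12\big[\delta(2-\eta)-\sigma(2-\eta)^2\big].
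\]
The mean of $c+\rho/2$ is $18.75$. The last term is concave in $\eta$, and its endpoint values are at least $-1.4$. It is at most $\delta^2/(8\sigma)$, which is convex in $a$ and so has mean at most $\frac12(\frac{121}{80}+\frac{49}{280})<0.85$. Therefore
\begin{equation}\label{lambda}
17.3<\lambda(\omega)<19.6\qquad\text{for every }\omega>0 .
\end{equation}
The other Floquet exponents of the origin are $-9-\lambda$ and, along the axis, $-17/6$.

\subsection{Motion at large amplitude}

Lorenz-type equations have an integrable large-amplitude limit \cite{Rob}. Averaging across a separatrix is known to be valid for most initial states \cite{Nei}. We need the exceptional states too, so we use limits described by invariant measures, in the manner of \cite{AV}.

Set $y=-R\sin\theta$, $\zeta=R\cos\theta$, $\Omega=\sqrt{\sigma R}$ and $x=\Omega p$, with $\theta$ followed continuously in $\mathbb R$. Then
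\begin{equation}\label{pend}
\begin{aligned}
\dot\theta&=\Omega p+(m\cos\theta+f/R)\sin\theta,\\
\dot p&=-\Omega\sin\theta-\Big(\sigma+\frac{\dot\sigma}{2\sigma}+\frac{\dot R}{2R}\Big)p,\\
\dot R/R&=m\sin^2\theta-b-(f/R)\cos\theta .
\end{aligned}
\end{equation}
For large $R$ this is a fast pendulum. Its energy $E=p^2/2+1-\cos\theta$ satisfies
\begin{equation}\label{Edot}
\dot E=-\Big(\sigma+\frac{\dot\sigma}{2\sigma}+\frac{m\sin^2\theta-b}{2}\Big)p^2+m\sin^2\theta\cos\theta+O\Big(\frac{1+E}{R}\Big).
\end{equation}

For continuous $F(\theta,p)$, $2\pi$-periodic in $\theta$ and even in $p$, let $\langle F\rangle$ be its time average on the level $E$ of the pendulum $\theta'=p$, $p'=-\sin\theta$. On the separatrix $E=2$ this is the value at the saddle. Put $S(E)=\langle\sin^2\theta\rangle$, so that $S(2)=0$. Let $4\pi I(E)$ be the area of the set of energy at most $E$ on the cylinder. Put $V(E)=\langle|p|\rangle$ for $E>2$ and $V(E)=0$ otherwise.

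The function $I$ is continuous and increasing, $I(2)=4/\pi$, and $I'/I=1/\langle p^2\rangle$ for $E\ne0,2$. Also $S\le4I$, because $S\le\min(1,2E)$ and $I\ge\min(1,E/2)$. The function $V$ is continuous and nondecreasing. For $E>2$, with $[\,\cdot\,]$ the mean over $\theta$,
\begin{equation}\label{rot}
I'=1/V=[\,1/|p|\,],\qquad S=VH,\qquad H=[\,\sin^2\theta/|p|\,]<1,
\end{equation}
and $H$ decreases with $E$.

Near the separatrix we use the corrected energy $\tilde E=E-mp\sin\theta/(3\Omega)$. Since $p^2=2(1+\cos\theta)+2(E-2)$,
\[
\sin^2\theta\cos\theta-\tfrac12p^2\sin^2\theta-\tfrac13(p^2\cos\theta-\sin^2\theta)=-\tfrac13p^2+O(|E-2|).
\]
For bounded $E$, Eqs.~(\ref{pend}) and (\ref{Edot}) thus give
\begin{equation}\label{Theta}
\frac{d\tilde E}{dt}=-\Theta p^2+O\big(|E-2|+\Omega^{-1}\big),\qquad
\Theta=\sigma-\frac b2+\frac m3+\frac{\dot\sigma}{2\sigma}=\frac{166+623a}{18}+\frac{\dot\sigma}{2\sigma}.
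\end{equation}
The function $\Theta(t)$ is analytic, and it is positive when $\dot a\ge0$. So it has finitely many zeros per period.

Call a sequence of solutions on a compact interval $J$ \emph{large} if $R_n(t_*)\to\infty$ and $E_n(t_*)$ is bounded, for some $t_*\in J$. Write $\eps=R_n(t_*)^{-1/2}$. By (\ref{pend}) and (\ref{Edot}), the functions $E_n$ and $\log(R_n/R_n(t_*))$ are uniformly bounded and uniformly Lipschitz on $J$. Along a subsequence they converge uniformly to a pair $(E,\ell)$, which we call a \emph{limit}.

\begin{lemma}\label{lem:av}
Every limit has the following properties.
\begin{enumerate}
\item[(i)] $\dot\ell=mS(E)-b$.
\item[(ii)] Where $E\neq2$, the action $K=\sqrt\sigma\,I(E)$ satisfies $-80K\le\dot K\le-\frac52K$.
\item[(iii)] $\limsup\eps|\theta_n(t'')-\theta_n(t')|\le\int_{t'}^{t''}\sqrt\sigma\,e^{\ell/2}V(E)\,dt$. If $E>2$ on $(t',t'')$, the limit exists and equals the integral.
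\item[(iv)] On an interval where $\Theta>0$, each of the conditions $E\le2$ and $E<2$ persists forward in time. Where $\Theta<0$, the same holds for $E\ge2$ and $E>2$. On either kind of interval the set $\{E=2\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Take pendulum segments of lengths $L\to\infty$ whose energies converge. Any weak limit of their empirical measures is an invariant probability measure on one level. All such measures give an even $F$ the mean $\langle F\rangle$, and give $p$ a mean of modulus at most $V$. Hence $\langle F\rangle$ is continuous in $E$, and both statements hold for long segment averages up to an error that is uniformly small for bounded energies.

Cut $J$ into pieces with $\int\Omega_n\,dt=L$. Each has length $O(L\eps)$. On each, in the time $\int\Omega_n\,dt$, the pair $(\theta_n,p_n)$ is within $o(1)$ of a pendulum segment. Let $n\to\infty$ and then $L\to\infty$. We may thus replace even functions by their averages in the integrated equations, which gives (i). The bound on the mean of $p$ gives the inequality in (iii). Equality holds when $E>2$, because $p_n$ then keeps its sign on compact subintervals.

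The derivative of $p\sin\theta\cos\theta$ along the pendulum has zero average, so $\langle\sin^2\theta\cos\theta\rangle=\langle p^2(1-2\sin^2\theta)\rangle$. Averaging (\ref{Edot}) therefore yields
\[
\dot E=-\Big(7-\frac{9a}2+\frac{\dot\sigma}{2\sigma}\Big)\langle p^2\rangle-\frac52m\langle p^2\sin^2\theta\rangle .
\]
Since $|\dot E|\le CE$, either $E\equiv0$, which is trivial, or $E>0$ throughout. For $E\neq0,2$ we get
\[
-\dot K/K=7-\tfrac92a+\tfrac52m\,\langle p^2\sin^2\theta\rangle/\langle p^2\rangle\in[\tfrac52,80],
\]
which is (ii). Finally, (\ref{Theta}) gives $(\operatorname{sgn}\Theta)\dot E\le C|E-2|$ in the limit, and (iv) follows from Gronwall's inequality.
\end{proof}

Let $\phi$ be the angle $\theta$ measured from the nearest odd multiple of $\pi$. Put $\xi_\pm=\phi\pm p$ and $d=\max|\xi_\pm|=|\phi|+|p|$. A \emph{box} is a component of $\{d\le1\}$. In a box, for large $R$, we have $r\le CRd$ and, by (\ref{pend}),
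\[
|\dot\xi_\pm\mp\Omega\xi_\pm|\le\Omega d^3/6+Cd\le\Omega d/2 .
\]
So the cone $|\xi_+|\ge|\xi_-|$ is forward invariant. Inside the cone $d$ grows at a rate at least $\Omega/2$, and outside it $d$ decays at such a rate. An orbit that stays in a box during $[t',t'']$ therefore satisfies
\begin{equation}\label{box}
d(t)\le\exp\big(-\tfrac12\Omega_{\min}\min(t-t',\,t''-t)\big).
\end{equation}

The next lemma shows that a limit can stay on the separatrix only if the actual orbits wait at the saddle.

\begin{lemma}\label{lem:stick}
Suppose $\Theta\ne0$ on $J$, and let a large sequence have $E_n\to2$ uniformly on $J$. Then $d_n\to0$ uniformly on compact subsets of the interior of $J$. If in addition $\Theta>0$, and $|\phi_n|\le1/R_n$ at the right endpoint, the convergence is uniform up to that endpoint.
\end{lemma}

\begin{proof}
Drop the index $n$ and set $g=(\operatorname{sgn}\Theta)(2-\tilde E)$. Then $G=\max_J|g|\to0$, and
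\[
|g|\le Cd^2,\qquad \dot g\ge C^{-1}p^2-C(|g|+\eps).
\]
Fix $d_0\in(0,1]$. If $d(t)\ge d_0$, then on $[t-\eps,t+\eps]$ the orbit is close to a nonconstant separatrix solution, on which $p\neq0$. So there is $\kappa>0$, independent of $n$, such that for large $n$:
\begin{quote}
$(*)$ If $d(t)\ge d_0$, then $g$ increases by at least $2\kappa\eps$ on each of $[t-\eps,t]$ and $[t,t+\eps]$ that lies in $J$.
\end{quote}

Put $g_j=j\kappa\eps$ and $h_j=C_1\eps\log(1/g_j)$, with $C_1$ a large constant. Suppose $g(t)\ge g_j$ for some $j\ge1$. Since $g_j\le G\to0$, we have $(g_j+\eps)h_j=o(\eps)$ uniformly in $j$. By comparison, $g\ge g_j-\kappa\eps/2$ on $[t,t+h_j]\cap J$.

Suppose this interval does not reach the end of $J$. The orbit cannot stay in a box during its first half, since (\ref{box}) would then give a time with $d\le g_j$ and hence $g\le Cg_j^2<g_j/2$. By $(*)$, $g$ reaches $g_{j+1}$ within time $h_j$.

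Starting from $j=1$, this step repeats until the right endpoint is reached. The total time is at most
\[
\sum_{g_j\le G}h_j\le\frac{C_1}{\kappa}\int_0^G\log(1/s)\,ds\to0 .
\]
Thus $g(t)\ge\kappa\eps$ forces $t$ to be within $o(1)$ of the right endpoint, and forces $g\ge\kappa\eps/2$ at that endpoint. Reversing time and the sign of $g$, we see that $g(t)\le-\kappa\eps$ forces $t$ to be within $o(1)$ of the left endpoint. Elsewhere $|g|<\kappa\eps$, so $d<d_0$ by $(*)$.

Under the additional hypothesis, $g=1-\cos\phi-p^2/2+O(\eps|p\phi|)\le C\eps^2$ at the right endpoint. So $g\ge\kappa\eps$ never occurs, and the conclusion extends to that endpoint.
\end{proof}

A volume estimate limits how closely typical orbits approach the axis.

\begin{lemma}\label{lem:vol}
Let $\gamma>0$. For almost every initial state whose orbit is $O(e^{\gamma t})$,
\[
\limsup_{t\to\infty}t^{-1}\log r^{-2}\le 71/6+4\gamma .
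\]
\end{lemma}

\begin{proof}
It suffices to treat the set $D$ of initial states with $|X(t)|\le Ae^{\gamma t}$ for all $t\ge0$, where $A$ is an integer. The flow has Jacobian $\exp(-\int_0^t(\delta+b))\asymp e^{-71t/6}$. For $0<s<2$ the function $r^{-s}$ is locally integrable, so a change of variables gives
\[
\int_D r(t)^{-s}\,dX(0)\le Ce^{(71/6+3\gamma)t}.
\]
Also $|\dot r|\le Ce^{\gamma t}r$. For $\mu>71/6+4\gamma$, the time derivative of $e^{-\mu t}r^{-s}$ is therefore integrable over $D\times[0,\infty)$. By Fubini's theorem, $e^{-\mu t}r^{-s}$ is bounded for almost every initial state in $D$. Let $s\to2$ and $\mu\to71/6+4\gamma$ along sequences.
\end{proof}

\subsection{Bounded and escaping orbits}

\begin{theorem}\label{th:drive}
The solutions of (\ref{drive}) have the following properties.
\begin{enumerate}
\item[(a)] For every $\omega>0$ and Lebesgue almost every initial state, $|X(t)|=O(t^2)$ as $t\to\infty$.
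\item[(b)] For $0<\omega\le21$, all solutions eventually remain in one ball. Solutions starting in a bounded set are uniformly bounded for $t\ge0$.
\item[(c)] There is $\omega_1$ such that, for each $\omega\ge\omega_1$, some solution satisfies
\[
R(s_n)\ge\kappa e^{s_n/(10\pi)},\qquad 0<r(s_n)\le\exp\big(-\kappa e^{s_n/(20\pi)}\big)
\]
at times $s_n=s_0+nP$, $n\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
By (\ref{apriori}) there is $E_*\ge2$ such that, on each orbit, eventually $E\le E_*$ whenever $R\ge1$. On a bounded set of initial states this holds for all $t\ge0$ with a larger $E_*$.

Consider a limit on $[t_*,t_*+T]$ with $E(t_*)\le E_*$, and suppose $\{E=2\}$ is finite or connected. Its complement is covered by at most two intervals, on each of which $K$ starts at or below $\sqrt{35}\,I(E_*)$ and decays at a rate at least $5/2$. Since $S\le4I$ and $S(2)=0$,
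\begin{equation}\label{drop}
\ell(t_*+T)\le C(E_*)-8T/3 .
\end{equation}
Fix $T$ so that the right side is less than $-1$.

For (a), Lemma~\ref{lem:vol} with $\gamma=28$ shows that almost every orbit eventually has $r\ge e^{-62t}$. Fix such an orbit. We claim that, for some $A$ and all large $t$, $R(t)\ge At^2$ implies $R(t+T)\le R(t)/2$.

Otherwise the conclusion fails at times $t_n\to\infty$ with $R(t_n)/t_n^2\to\infty$. Shift by multiples of $P$ and take a limit. If $E\equiv2$ on an interval, shrink it so that $\Theta\neq0$ there. Lemma~\ref{lem:stick} and (\ref{box}) then give times $t_n+O(1)$ with $r\le CRe^{-\kappa\sqrt R}$, contradicting $r\ge e^{-62t}$. By Lemma~\ref{lem:av}(iv), the set $\{E=2\}$ is therefore finite, and (\ref{drop}) contradicts the choice of $t_n$. The claim, the bound $d\tilde R/dt\le28\tilde R$ and (\ref{apriori}) give (a).

For (b), use $|\dot a|=2\omega\sqrt{a(1-a)}$ and $\sqrt{a(1-a)}\le(1+8a)/6$. For $\omega\le21$,
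\[
18(5a+2)\Theta\ge(5a+2)(166+623a)-315(1+8a)=17-444a+3115a^2>0,
\]
since $444^2<4\cdot17\cdot3115$. So $\{E=2\}$ is connected in every limit. By (\ref{drop}) and compactness, $R(t+T)\le R(t)/2$ whenever $E(t)\le E_*$ and $R(t)$ exceeds a constant depending on $E_*$. Together with $d\tilde R/dt\le28\tilde R$ and (\ref{apriori}), this gives both assertions.
\end{proof}

The orbit in (c) waits at the saddle while $\sigma$ is near its maximum, and rotates during the rest of each period. Gaining energy by timed transitions between different motions is familiar in Hamiltonian dynamics \cite{GT}. Here the gain has to exceed the damping.

\begin{proof}[Proof of (c)]
A \emph{family} is a continuous family of solutions indexed by a compact interval. We use a selection rule of Wa\.zewski type. Suppose a family lies in one box at time $t'$, with $R$ large, and its end members exit through opposite faces $\xi_+=\pm1$ before time $t''$. Then some subfamily stays in the box during $[t',t'']$ and has its end members on opposite faces at time $t''$. Indeed, exits occur only through these faces and are transversal. So the value of $\xi_+$ at the earlier of $t''$ and the exit time is continuous in the index. Take a subinterval on which this value passes between $-1$ and $1$, with modulus less than $1$ inside.

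Let $t_0\in(P/2,P)$ have $a(t_0)=0.99$, so that $\sigma_0=\sigma(t_0)=34.75$. Put
\[
t_n=t_0+nP,\qquad 2h=t_0-P/2,\qquad \beta=3P/2=t_1-2h .
\]
For large $\omega$ we have $\Theta(t_0)<0$. An $(n,A)$-family is one that stays in a single box during $[t_n-2h,t_n]$, has $R(t_n)\ge A$, and has its end members on opposite faces at $t_n$. The selection rule, applied to the segment $\xi_-=0$, gives $(0,A)$-families for every large $A$. We show that for large $\omega$, and then for all large $A$,
\begin{equation}\label{step}
\text{every $(0,A)$-family contains a $(1,Ae^{1/(10\omega)})$-family.}
\end{equation}
Statements ``for large $A$'' are obtained by passing to a limit of counterexamples, with $t_*=t_0$. By (\ref{box}), such a limit has $E=2$ on $[t_0-2h,t_0]$.

\emph{Step 1: a reference motion.} On $[t_0,\beta]$ define $E^0$ by
\[
I(E^0)=I(2)\max\big(1,\sqrt{\sigma_0/\sigma}\,\big).
\]
As a function of $\tau=\omega t$ it does not depend on $\omega$. Every limit has $E\le E^0$. To see this, suppose $E(t)>2$ and let $t'$ be the last earlier time with $E=2$. Lemma~\ref{lem:av}(ii) gives $\sqrt{\sigma(t)}\,I(E(t))<\sqrt{\sigma(t')}\,I(2)$. Hence $t'$ lies in the part where $a$ falls, so $\sigma(t')\le\sigma_0$. In particular, no excursion above $2$ starts while $a$ rises.

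We next show that
\begin{equation}\label{gain}
\int_{\omega t_0}^{\omega\beta} mS(E^0)\,d\tau>9.28 .
\end{equation}
Gauss's formula for the arithmetic-geometric mean gives
\[
V=\mathrm{AGM}\big(\sqrt{2E},\sqrt{2E-4}\,\big)\ge(8(E-2))^{1/4}\qquad(E>2).
\]
By (\ref{rot}), $I(2.02)-I(2)<0.0422<0.034\,I(2)$. Where $a\le0.9$ we have $\sqrt{\sigma_0/\sigma}>1.034$, and hence $E^0>2.02$.

Jensen's inequality with the weight $2\sin^2\theta$ gives $H\ge\frac12(2E-2)^{-1/2}$. Thus $S\ge\frac12\mathrm{AGM}(\sqrt{1+s},\sqrt{1-s})$ with $s=1/(E-1)$. For $E\ge2.02$, the arithmetic and geometric means of these two roots exceed $0.77$ and $0.44$. So $S>\frac12\sqrt{0.77\cdot0.44}>0.29$. Finally,
\[
\int_{a\le0.9}m\,d\tau=(98\arctan3-26.4)/3>32,
\]
which proves (\ref{gain}). Set $N=\int_{\omega t_0}^{\omega\beta}\sqrt\sigma\,V(E^0)\,d\tau$ and $\mu=1/200$. The same bounds give $N>1$.

\emph{Step 2: release.} End members have $d(t_0)=1$. By Lemma~\ref{lem:stick}, a limit of end members cannot have $E\equiv2$ just after $t_0$. By Lemma~\ref{lem:av}(iv), it has $E>2$ on a maximal interval $(t_0,t'')$. On that interval,
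\[
\sqrt\sigma\,I(E)\ge e^{-80(t-t_0)}\sqrt{\sigma_0}\,I(2).
\]
At its end, $\log(\sigma_0/\sigma(t''))\le160(t''-t_0)$. The quotient $\log(\sigma_0/\sigma)/(\tau-\omega t_0)$ has a positive lower bound up to any fixed phase before $\sigma$ regains the value $\sigma_0$. So, as $\omega\to\infty$, $\omega t''$ tends to the phase where $\sigma$ regains $\sigma_0$, and $E-E^0\to0$ on $(t_0,t'')$. Both hold uniformly over limits.

By Step 1, $E\le2$ on $[t'',\beta]$. Also $|\ell|\le28P$ on $[t_0,t_1]$. Lemma~\ref{lem:av}(iii) now shows that, for large $\omega$ and then large $A$, each end member satisfies
\[
|\theta(\beta)-\theta(t_0)|\ge(N-\mu)\sqrt A/\omega .
\]

\emph{Step 3: recapture.} By the selection rule, some member stays in the original box until time $\beta$. Choose an odd multiple $\theta_*$ of $\pi$ at distance $(N-2\mu)\sqrt A/\omega+O(1)$ from that box, on the side reached by one end member. By continuity there is a subfamily $\Gamma$ on which $R(\beta)(\theta(\beta)-\theta_*)$ stays in $[-1,1]$ and takes the values $\pm1$ at the two ends.

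Any limit of members of $\Gamma$ has $E(\beta)\ge2$. On $[\beta-2h,\beta]$ it has $E\le E^0=2$, and $\Theta>0$ there. Lemma~\ref{lem:av}(iv) forces $E\equiv2$ on this interval. By the second part of Lemma~\ref{lem:stick}, for large $A$ all of $\Gamma$ lies in the box around $\theta_*$ during $[\beta-h,\beta]$.

The end members of $\Gamma$ have $\phi(\beta)=\pm1/R$. They lie in the cone $|\xi_+|\ge|\xi_-|$, since otherwise $d(\beta)\le e^{-\Omega_{\min}h/2}<1/R$. In the cone, $\xi_+$ has the sign of $\phi$. So they exit through opposite faces within time $O(R^{-1/2}\log R)$. The selection rule on $[\beta,t_1]$ gives the subfamily required in (\ref{step}), apart from the bound on $R(t_1)$.

\emph{Step 4: growth.} A member with $R(t_0)\ge e^{4P}A$ has $R(t_1)\ge e^{P/2}A$ for large $A$, which is enough. For a limit of the other members of $\Gamma$, Lemma~\ref{lem:av}(iii) gives, for large $\omega$,
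\[
\int_{\omega t_0}^{\omega\beta}\sqrt\sigma\,V(E)\,d\tau\ge e^{-16P}(N-2\mu)\ge N-3\mu .
\]
Since $V(E)\le V(E^0)$ and $\sqrt\sigma>3$, we get $\int(V(E^0)-V(E))\,d\tau\le\mu$. Where $E^0>2$, (\ref{rot}) gives
\[
S(E)\ge V(E)H(E^0)\ge S(E^0)-\big(V(E^0)-V(E)\big).
\]
Using (\ref{gain}), $m\le31$ and Lemma~\ref{lem:av}(i), we obtain
\[
\omega\,\ell(t_1)\ge9.28-31\mu-17\pi/6>0.2 .
\]
This proves (\ref{step}).

By periodicity, (\ref{step}) can be iterated. The nested index intervals have a common point. Its solution has $R(t_n)\ge Ae^{n/(10\omega)}$ and stays in a box during every $[t_n-2h,t_n]$. It is off the axis, since orbits on the axis are bounded. Applying (\ref{box}) at $s_n=t_n-h$ completes the proof.
\end{proof}

\subsection{Projective synchronization without control}

The uncontrolled response obeys $\dot\bw=M\bw$, where $M$ contains the signal $z$ of the drive. Let $\Phi(t,s)$ be the transition matrix of this equation. The cross product $W=xw_2-yw_1$ satisfies $\dot W=-\delta W$, as in \cite{source}. So $|W|\asymp e^{-9t}$ when $\bu(0)$ and $\bw(0)$ are linearly independent.

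For $r\neq0$, define the ratio factor $\alpha=\bu\cdot\bw/r^2$ and put $\bu^\perp=(-y,x)^T$. Direct calculation gives
\begin{equation}\label{alpha}
\bw=\alpha\bu+\frac W{r^2}\bu^\perp,\qquad
\dot\alpha=\frac{W}{r^4}\,\bu^T(M+M^T)\bu^\perp,\qquad
|\dot\alpha|\le\frac{2\|M\|\,|W|}{r^2}.
\end{equation}
Convergence of $\alpha$ is thus governed by $W/r^2$, and decay of $W$ does not settle it.

\begin{theorem}\label{th:free}
Let $\omega>0$, and let $\bu(0)$ and $\bw(0)$ be linearly independent.
\begin{enumerate}
\item[(a)] Suppose the mean power $\lim t^{-1}\int_0^tr^2$ exists and is finite and positive. Then $\alpha$ has a limit $\alpha_\infty$, and $|\bw-\alpha_\infty\bu|=e^{-9t+o(t)}$. Moreover $\|\Phi(t,0)\|=e^{o(t)}$.
\item[(b)] There is a two-dimensional surface of drive initial states for which $r\to0$ while $|\bw|\asymp e^{\lambda t}$. For these states PS fails.
\end{enumerate}
\end{theorem}

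\begin{proof}
(a) We have $d|z|/dt\le r^2/2-8|z|/3$. For fixed $s\in(0,1)$, the integrals of $r^2$ over $[(1-s)t,t]$ and $[t,(1+s)t]$ are both asymptotic to $st$ times the mean power. The first gives $z=o(t)$, since $s$ is arbitrary. The second then gives $\int_t^{(1+s)t}\|M\|\le Cst$ for large $t$, with $C$ independent of $s$. It also gives a time in $[t,(1+s)t]$ at which $r\asymp1$.

Since $|\dot r|\le\|M\|r$, we get $|\log r(t)|\le Cst+O(1)$, and hence $r=e^{o(t)}$. Now (\ref{alpha}) gives the convergence of $\alpha$, the upper bound on the error, and the estimate for $\Phi$. The lower bound follows from $|\bw-\alpha_\infty\bu|\ge|W|/r$.

(b) By (\ref{lambda}), the origin is a saddle of the period map with a two-dimensional stable manifold. Start on this manifold, off the axis. Then $\bu$ and $z$ decay exponentially. After a Floquet transformation, $M$ is an integrable perturbation of $\operatorname{diag}(\lambda,-9-\lambda)$. Levinson's theorem \cite{CL} gives a basis of solutions of sizes $\asymp e^{\lambda t}$ and $\asymp e^{-(9+\lambda)t}$. The drive is a multiple of the second, and $\bw$ is not.
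\end{proof}

By Birkhoff's theorem, (a) applies almost everywhere for each compactly supported ergodic measure of the period map other than the point mass at the origin.

\section{Control of the ratio factor}

Let $\alpha_d$ be any desired real ratio. We apply the linear feedback of \cite{source} to the response:
\begin{equation}\label{ctrl}
\dot\bw=M\bw-k\be,\qquad \be=\bw-\alpha_d\bu .
\end{equation}
This is the second of the two placements mentioned there, and it leaves the drive undisturbed. The error is
\begin{equation}\label{err}
\be(t)=e^{-kt}\Phi(t,0)\be(0).
\end{equation}
Under the hypothesis of Theorem~\ref{th:free}(a), every $k>0$ therefore works. The following theorem makes no hypothesis on the drive.

\begin{theorem}\label{th:main}
The scheme (\ref{ctrl}) has the following properties.
\begin{enumerate}
\item[(a)] Let $\omega>0$. For Lebesgue almost every $X(0)$, and for all $\bw(0)$, $\alpha_d$ and $k$,
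\[
\limsup_{t\to\infty}t^{-1}\log|\be(t)|\le 17/6-k .
\]
\item[(b)] Let $0<\omega\le21$. Then $\be\to0$ for all initial states if and only if $k>\lambda(\omega)$. In that case the decay is exponential, at every rate less than $k-\lambda(\omega)$.
\item[(c)] Let $\omega\ge\omega_1$. There is a drive orbit such that, for every $k$, every $\alpha_d$ and every $\bw(0)$ not parallel to $\bu(0)$,
\[
|\be(s_n)|\ge\exp\big(\kappa e^{s_n/(20\pi)}\big)
\]
at the times $s_n=s_0+nP$, for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{th:drive}(a), almost every orbit is $O(t^2)$. Lemma~\ref{lem:vol} then applies with arbitrarily small $\gamma$ and gives $r^{-2}\le e^{71t/6+o(t)}$. Since $71/6-9=17/6$, (\ref{alpha}) yields $|\alpha|\le e^{17t/6+o(t)}$ and $W/r\to0$ for every uncontrolled response. Hence $\|\Phi(t,0)\|\le e^{17t/6+o(t)}$, and (\ref{err}) gives the claim.

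(b) If $k\le\lambda$, Theorem~\ref{th:free}(b) and (\ref{err}) give errors that do not tend to zero.

For the converse we use the following theorem \cite{Sch,SS}. For a continuous cocycle of invertible matrices over a continuous map of a compact metric space, the uniform exponential growth rate equals the supremum of the top Lyapunov exponents of the ergodic measures. Apply it to $\Phi(P,0)$ over the period map, on the closure of the forward orbit of a ball. This set is compact by Theorem~\ref{th:drive}(b).

An ergodic measure carried by the axis is the point mass at the origin, whose top exponent is $\lambda$ per unit time. Any other ergodic measure gives the axis measure zero. Then $\bu$ is almost surely a nonzero recurrent solution of $\dot\bw=M\bw$, so one exponent is $0$. The two exponents sum to $-9$, so the top one is $0$. It follows that, for each $\lambda'>\lambda$,
\begin{equation}\label{unif}
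\|\Phi(t,s)\|\le Ce^{\lambda'(t-s)}\qquad(t\ge s\ge0),
\end{equation}
uniformly for $X(0)$ in a bounded set. Now apply (\ref{err}).

(c) Take the orbit of Theorem~\ref{th:drive}(c). The cross product of $\bu$ and $\be$ is initially nonzero and has logarithmic derivative $-\delta-k$. Hence $|\be|\ge C^{-1}e^{-(9+k)t}/r$. The bound on $r(s_n)$ gives the claim, with a smaller $\kappa$.
\end{proof}

By (\ref{lambda}), the values $\omega=20$ and $k=20$ used in \cite{source} give global exponential PS in the scheme (\ref{ctrl}), whereas $k=17$ does not. The gain $k=3$ already works outside a null set.

Part (c) is specific to scalar feedback, and the usual device of cancelling a coupling term avoids it. Replace $k\be$ in (\ref{ctrl}) by $(\sigma e_2,ke_2)^T$. Then $\dot e_1=-\sigma e_1$ and $\dot e_2=(c-k)e_2-\zeta e_1$. Here $e_1=O(e^{-22.5t})$, and (\ref{Req}) gives $\dot R\le cR+|f|$, so $\zeta=O(e^{13.5t})$. This controller achieves global PS at every $\omega$ when $k>13.5$.

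\section{Effect of channel noise and parameter mismatch on PS}

Suppose the response receives $X+n$, where $n=(n_1,n_2,n_3)$ is continuous and $|n|\le n_0$. Suppose also that its matrix has a continuous error $\Delta(t)$. Then
\[
\dot\bw=(M+\Delta-n_3B)\bw-k\be+k\alpha_d(n_1,n_2)^T,\qquad B=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We measure the noise by $\|n\|_*=\sup_{0\le t-s\le1}|\int_s^tn|$.

\begin{theorem}\label{th:noise}
Fix $0<\omega\le21$, $k>\lambda(\omega)$ and $n_0$. There are $\nu_0,C>0$ such that, if $\nu=\sup\|\Delta\|+\|n\|_*\le\nu_0$, every solution satisfies
\[
\limsup_{t\to\infty}|\be|\le C|\alpha_d|\nu .
\]
If $n=0$ and $\Delta=\pm\nu B$, which is a constant mismatch in $\rho$, then also
\[
\limsup_{t\to\infty}|\be|\ge C^{-1}|\alpha_d|\,\nu\,x_\infty^2,\qquad x_\infty=\limsup_{t\to\infty}|x| .
\]
\end{theorem}

\begin{proof}
Work after the drive has entered the ball of Theorem~\ref{th:drive}(b). Let $\dot\psi=n-\psi$ with $\psi(0)=0$. Integration by parts on unit intervals gives $|\psi|\le C\|n\|_*$. Put
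\[
\tilde\be=\be+\psi_3B\bw-k\alpha_d(\psi_1,\psi_2)^T .
\]
For small $\nu$ we have $|\bw|+|\dot\bw|\le C(|\tilde\be|+|\alpha_d|)$. Therefore
\begin{align*}
d\tilde\be/dt&=(M-k)\be+\Delta\bw+\psi_3B(\dot\bw-\bw)+k\alpha_d(\psi_1,\psi_2)^T\\
&=(M-k)\tilde\be+O\big(\nu(|\tilde\be|+|\alpha_d|)\big).
\end{align*}
Variation of constants, (\ref{unif}) with $\lambda'<k$, and Gronwall's inequality give the upper bound.

In the second case, $\dot e_2=\pm\alpha_d\nu x+O(|\be|)$. Since $\dot x$ is bounded, there are arbitrarily late intervals of length $\kappa x_\infty$ on which $|x|\ge x_\infty/2$. Integrating over them gives the lower bound.
\end{proof}

Unless the drive dies out, such a mismatch causes an error of exactly first order. A sinusoidal disturbance of fixed amplitude and high frequency $\varpi$ causes an error of only $O(1/\varpi)$. This gives a precise form to the numerical finding of \cite{source} that PS is more sensitive to mismatch than to noise.

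\section{Conclusions}

Scalar feedback in the MLCL system behaves very differently for typical and for worst-case initial states. A gain above $17/6$ gives PS almost everywhere at every switching frequency. For all initial states, the threshold is exactly $\lambda(\omega)$ when $\omega\le21$. It is infinite when $\omega\ge\omega_1$, where the system has unbounded orbits although it contracts volume uniformly.

Several questions are left open. We have not computed $\omega_1$, and global PS by scalar feedback for $21<\omega<\omega_1$ is not settled. We do not claim that $17/6$ is optimal. By Theorem~\ref{th:free}, it could be replaced by $0$ if almost every orbit had a finite positive mean power. Feedback applied to the drive changes the signal $z$ and is not covered by our theorems.

\end{document}
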